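\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\Eff}{Eff}
\DeclareMathOperator{\Num}{Num}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\divi}{div}
\DeclareMathOperator{\length}{length}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\KK}{\mathbb K}
\newcommand{\cO}{\mathcal O}
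\newcommand{\cX}{\mathcal X}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\fm}{\mathfrak m}

\title[The Cone Conjecture beyond Surfaces]{The Cone Conjecture beyond Surfaces\\ in Positive Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Over an arbitrary field of positive characteristic, we prove the Morrison--Kawamata cone conjecture for smooth projective $n$-folds with numerically trivial canonical class that have a finite \'etale cover of irregularity at least $n-2$. We also show that the conjecture descends to $F$-regular Calabi--Yau pairs along arbitrary finite covers. The automorphisms come from a height bound obtained with the Cartier operator.
\end{abstract}
\maketitle

\section{Introduction}

According to the cone conjecture of Morrison, Kawamata and Totaro, the automorphism group of a klt Calabi--Yau pair $(X,\Delta)$ should have a rational polyhedral fundamental domain on $\Nef^e(X)=\Nef(X)\cap\Eff(X)$. For complex surfaces this is due to Sterk \cite{Ste}, Namikawa \cite{Nam} and Totaro \cite{Tot}, and Moraga--Stark \cite{MS} treat all fields of characteristic zero. Prendergast-Smith \cite{PS} proved it for abelian varieties over any algebraically closed field. Gachet \cite{Gac} obtained descent along finite group quotients, and to perfect subfields, for a class of cones called well-clipped.

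In positive characteristic, K3 surfaces were handled for $p\neq2$ by Lieblich--Maulik \cite{LM} and Bright--Logan--van Luijk \cite{BLvL}. Recently, Brandhorst--Martin--Schnieders \cite{BMS} settled the case of Enriques surfaces over all perfect fields by means of bielliptic involutions. They expressed the hope of reaching other Calabi--Yau varieties without a Torelli theorem. We extend their theorem to all dimensions as follows.

\begin{theorem}\label{thm:main}
Let $X$ be a smooth projective variety of dimension $n$ with $K_X\equiv0$ over a field $k$ of characteristic $p>0$. Suppose that $X_{\bar k}$ has a connected finite \'etale cover $Y$ with $\dim\Alb(Y)\geq n-2$. Then $\Aut(X)$ has a rational polyhedral fundamental domain on $\Nef^e(X)$. Every movable divisor on $X$ is nef, so the movable cone conjecture holds as well.
\end{theorem}

For $n=2$ the hypothesis on $Y$ is empty, so Enriques surfaces over imperfect fields and K3 surfaces in characteristic $2$ are included. For $n=3$ we obtain all threefolds with an irregular \'etale cover. Nothing is assumed about $p$, about liftings or ordinarity, or about the Albanese fibres, which may be non-reduced. Over the complex numbers, the corresponding statement follows from the Beauville--Bogomolov decomposition and \cite{Gac}.

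Theorem \ref{thm:main} combines the three parts of the next result. We say that a variety $Y$ has the \emph{cone property} if $\Nef^e(Y)=\Nef^+(Y)$ and $\Aut(Y)$ has a rational polyhedral fundamental domain on this cone. The remaining terms are explained below.

\begin{theorem}\label{thm:cases}
Let $(X,\Delta)$ be a Calabi--Yau pair over a field $k$ of characteristic $p>0$. In each of the following cases, $\Nef^e(X)=\Nef^+(X)$ and $\Aut(X,\Delta)$ has a rational polyhedral fundamental domain on this cone.
\begin{enumerate}
\item[(a)] The pair is klt of dimension two.
\item[(b)] The pair is $F$-regular, and there is a finite surjective morphism $Y\to X_{\bar k}$ from a variety $Y/\bar k$ with the cone property.
\item[(c)] The pair is $F$-regular, $X$ is $\QQ$-factorial, $k=\bar k$, and the generic fibre of the Albanese morphism of $X$ has the cone property.
\end{enumerate}
\end{theorem}

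The cover in (b) need not be separable or Galois, and $Y$ need not be Calabi--Yau.

\begin{corollary}\label{cor:products}
Let $A$ be an abelian variety and $S_1,\dots,S_r$ be K3 or Enriques surfaces over $\bar k$. The conclusion of Theorem \ref{thm:cases} holds for every $F$-regular Calabi--Yau pair $(X,\Delta)$ admitting a finite surjective morphism $A\times S_1\times\dots\times S_r\to X_{\bar k}$.
\end{corollary}

The automorphisms are supplied by the following finiteness theorem. Over the complex numbers, finiteness of ample classes of fixed volume up to automorphisms was proved by Serebrennikov \cite{Ser}.

\begin{theorem}\label{thm:finite}
Let $(X,\Delta)$ be a strongly $F$-regular Calabi--Yau pair of dimension $n$ over a finitely generated field of characteristic $p>0$. For every $d$, the ample and globally generated line bundles $L$ with $L^n\leq d$ form finitely many $\Aut(X,\Delta)$-orbits.
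\end{theorem}

\begin{remark}
We do not obtain the conjecture for all threefolds. Those without an irregular \'etale cover are reached only when Theorem \ref{thm:cases}(b) applies. In dimension at least three we also need $F$-regularity in place of the klt condition.
\end{remark}

\subsection*{Outline and notation}
\begin{itemize}
\item The field $k$ has characteristic $p>0$, and $q=p^e$.
\item A \emph{variety} over $k$ is a normal integral projective $k$-scheme $X$ with $H^0(\cO_X)=k$. A generic fibre is viewed over its field of constants. We put $n=\dim X$ and $\KK=k(X)$.
\item $\Num(X)$ is $\Pic(X)$ modulo numerical equivalence. In $N^1(X)=\Num(X)_\RR$, the cones $\Eff(X)$ and $\Nef^+(X)$ are spanned by the effective and the nef Cartier divisors, respectively.
\item A \emph{Calabi--Yau pair} is a variety $X$ with an effective $\QQ$-divisor $\Delta$ such that $K_X+\Delta\sim_\QQ0$.
\item A pair is \emph{$F$-regular} if its models over finitely generated subfields of $k$ are strongly $F$-regular. By faithfully flat descent, this holds if the pair is strongly $F$-regular over $\bar k$, or if $X$ is regular and $\Delta$ has multiplicity less than $1$ at every point.
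\end{itemize}

To prove Theorem \ref{thm:finite}, we spread $X$ out over a variety $B/\FF_p$ and choose a smallest $\QQ$-effective extension of $L$. A bootstrapping argument, modelled on Patakfalvi's proof of semipositivity \cite{Pat}, shows that a bounded twist of this extension has many sections. These provide coordinates on $X$. The Cartier operator bounds the heights of the equations among the coordinates, and Northcott's theorem leaves finitely many possibilities.

After that, the cone conjecture becomes a statement without automorphisms: the ample cone has to be covered by cones with bounded generators. We check this for surfaces and show that it passes along finite covers and Albanese morphisms. The last step uses surfaces over imperfect fields even when $k$ is algebraically closed.

\section{Preparations}

\subsection{The trace map}
In this subsection $k$ is finitely generated. Fix a non-zero differential form $\omega$ of top degree of $\KK/\FF_p$. It defines compatible canonical divisors on $X$ and on its normal models over $\FF_p$. Define $T\colon\KK\to\KK$ by $C(x\omega)=T(x)\omega$, where $C$ is the Cartier operator. Then $T^e(a^qx)=aT^e(x)$. For a Weil divisor $D$ on $X$ or on a model, we have
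\begin{equation}\label{eq:trace}
T^e\bigl(\cO(K+qD)\bigr)\subseteq\cO(K+D),\qquad T^e\bigl(\cO((1-q)K+qD)\bigr)\subseteq\cO(D).
\end{equation}
A pair $(X,\Delta)$ is \emph{sharply $F$-pure} if
\[T^e\colon F^e_*\cO_X(-\lceil(q-1)(K_X+\Delta)\rceil)\to\cO_X\]
is surjective for all sufficiently divisible $e$. It suffices to have surjectivity at each closed point for one value of $e$. The next lemma goes back to Keeler \cite{Kee} and Schwede \cite{Sch}.

\begin{lemma}\label{lem:free}
Let $(X,\Delta)$ be sharply $F$-pure, $L$ ample and globally generated, and $M$ a Cartier divisor with $M-nL-K_X-\Delta$ ample. For sufficiently divisible $e$, the space $T^eH^0(qM-\lceil(q-1)(K_X+\Delta)\rceil)$ generates $\cO_X(M)$.
\end{lemma}
\begin{proof}
By Serre vanishing, $F^e_*\cO_X(qM-\lceil(q-1)(K_X+\Delta)\rceil)$ is $0$-regular with respect to $L$ for $e\gg0$. Hence it is globally generated, and it surjects onto $\cO_X(M)$.
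\end{proof}

The following is a uniform version of an estimate in the spirit of \cite{BST2}.

\begin{lemma}\label{lem:threshold}
Let $(X,\Delta)$ be strongly $F$-regular and $k$ infinite. There is $\sigma>0$ with the following property. If $L$ is ample and globally generated and $D$ is an effective $\QQ$-Cartier $\QQ$-divisor with $D\cdot L^{n-1}<\sigma$, then $(X,\Delta+D)$ is sharply $F$-pure.
\end{lemma}
\begin{proof}
Let $(R,\fm)$ be the local ring at a closed point. Let $I_e\supseteq\fm^{[q]}$ be the ideal of elements sent into $\fm$ by all of $\Hom(F^e_*R(\lceil(q-1)\Delta\rceil),R)$. The $F$-signature
\[s(R,\Delta)=\lim q^{-n}\length(R/I_e),\]
taken over sufficiently divisible $e$, exists and is positive \cite[Theorems 3.11 and 3.18]{BST}. It is lower semicontinuous on $X$ \cite[Theorem 4.9]{PT}, so it has a lower bound $\sigma>0$ independent of the point.

Write $D=tD_1$ with $D_1$ Cartier, given locally by $g\in R$. General sections of $L$ define a finite morphism $D_1\to\PP^{n-1}$ of generic rank $D_1\cdot L^{n-1}$. Computing lengths over the local ring of the image point gives
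\[\length R/(\fm^{[q]},g)\leq (D_1\cdot L^{n-1})q^{n-1}+o(q^{n-1}).\]
If $(X,\Delta+D)$ is not sharply $F$-pure at $\fm$, then $g^{\lceil t(q-1)\rceil}\in I_e$ for all $e$. Thus $\length(R/I_e)\leq\lceil t(q-1)\rceil\length R/(\fm^{[q]},g)$, and $\sigma\leq D\cdot L^{n-1}$.
\end{proof}

\subsection{Sections and relations}

\begin{lemma}\label{lem:h0}
Let $L$ be ample and globally generated on a normal integral projective $k$-scheme of dimension $n$. If $D$ is a Weil divisor with $D\cdot L^{n-1}\leq cL^n$ for an integer $c\geq0$, then $h^0(D)\leq(c+1)^nL^n$.
\end{lemma}
\begin{proof}
For $n=0$ both sides equal the degree. For $n>0$, the generic member $X_1$ of $|L|$ is normal and integral over the function field of $|L|$, since the incidence variety is a projective bundle. As $h^0(D-(c+1)L)=0$, we have $h^0(D)\leq\sum_{j=0}^ch^0(X_1,D-jL)$. Now use induction.
\end{proof}

\begin{lemma}\label{lem:relations}
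Let $x\in\KK^{n+1}$ satisfy $[\KK:k(x)]\leq q_0$, where $q_0$ is a power of $p$. Let $g\in k[Z_1,\dots,Z_{n+1}]$ be irreducible of degree at most $\delta$ with $g(x)=0$, and let $q>q_0(\delta^2+\delta)$. Then $g$ divides every polynomial $h$ of degree at most $\delta$ with coefficients in the compositum $k\KK^q$ and $h(x)=0$.
\end{lemma}
\begin{proof}
Put $q'=q/q_0$, and let $\KK_1$ be the separable closure of $k(x)$ in $\KK$. Then $\KK^q\subseteq\KK_1^{q'}$. Let $\Omega$ be an algebraic closure of $\KK$, let $\fm\subset\Omega[Z]$ be the ideal of the point $x$, and put $R=\Omega[Z]/((g)+\fm^{q'})$. By Hensel's lemma, $x_i\mapsto Z_i$ extends to a $k$-algebra map $\iota\colon\KK_1\to R$ with $\iota(a)\equiv a$ modulo $\fm$. It satisfies $\iota(a^{q'})=a^{q'}$, so it fixes the coefficients of $h$. Applying $\iota$ to $h(x)=0$ gives $h\in(g)+\fm^{q'}$.

Since $k$ is algebraically closed in $\KK$, we have $g=g_1^b$ with $g_1\in\bar k[Z]$ irreducible. The point $x$ is generic, hence smooth, on $\{g_1=0\}$. Suppose that $h=g_1^jh_1$ with $j<b$ and $g_1\nmid h_1$. Then $h_1\in(g_1)+\fm^{q'-j}$. B\'ezout's theorem gives $q'-j\leq\delta^2$, a contradiction.
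\end{proof}

\subsection{Convex cones}
Let $\Lambda$ be a lattice and $\mathcal C\subset\Lambda_\RR$ a closed convex cone with non-empty interior that contains no line.

\begin{proposition}[{\cite[Proposition-Definition 4.1, Application 4.14]{Loo}}]\label{prop:looijenga}
Let $\Gamma\subseteq\mathrm{GL}(\Lambda)$ preserve $\mathcal C$. Suppose that the $\Gamma$-translates of some rational polyhedral subcone of $\mathcal C$ cover the interior of $\mathcal C$. Then $\Gamma$ has a rational polyhedral fundamental domain on the cone spanned by $\mathcal C\cap\Lambda$.
\end{proposition}

The next lemma replaces the Galois group in the proof of Theorem \ref{thm:cases}(b).

\begin{lemma}\label{lem:projection}
Fix $v_1,\dots,v_l\in\mathcal C\cap\Lambda$ and $b\geq1$. Consider the endomorphisms $P$ of $\Lambda$ such that
\[P^2=bP,\qquad P(\mathcal C)\subseteq\mathcal C,\qquad \ker P\cap\mathcal C=0,\]
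and $Py=by$ for some $y=\sum a_iv_i$ with all $a_i>0$. Then only finitely many vectors occur as $Pv_i$.
\end{lemma}
\begin{proof}
Let $\ell$ be a linear form that is positive on $\mathcal C\setminus\{0\}$. If the claim fails, there are a sequence $(P_m,y_m)$ and a proper subset $I\subset\{1,\dots,l\}$ such that $P_mv_i=w_i$ is constant for $i\in I$, while $\ell(P_mv_i)\to\infty$ for $i\notin I$. The span $E$ of the vectors $bv_i-w_i$, $i\in I$, lies in $\ker P_1$. Thus $E\cap\mathcal C=0$.

Write $y_m=y_m'+y_m''$, where $y_m'$ collects the terms with $i\in I$. Then
\[P_my_m''-by_m''=by_m'-P_my_m'\in E,\qquad \ell(y_m'')/\ell(P_my_m'')\to0.\]
So a limit point of $P_my_m''/\ell(P_my_m'')$ is a non-zero element of $E\cap\mathcal C$, a contradiction.
\end{proof}

The last lemma is essentially due to Markman--Yoshioka \cite{MY}.

\begin{lemma}\label{lem:walls}
Let $\Lambda$ be an integral hyperbolic lattice, $\mathcal C$ its closed positive cone, and $b>0$. There are finitely many full-dimensional rational polyhedral cones $\Pi_j\subseteq\mathcal C$ whose $O^+(\Lambda)$-translates cover the interior of $\mathcal C$, and on which no $r\in\Lambda^\vee$ with $r^2\geq-b$ changes sign.
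\end{lemma}
\begin{proof}
By reduction theory \cite[Chapter II]{AMRT}, the translates of one rational polyhedral cone $\Pi\subseteq\mathcal C$ cover the interior. It suffices to show that only finitely many $r$ change sign on $\Pi$, for we can then subdivide $\Pi$ along the hyperplanes $r^\perp$.

Fix integral generators of $\Pi$, and suppose that $r\cdot v=\alpha>0$ and $r\cdot v'=-\beta<0$ for two of them. Then $z=\beta v+\alpha v'$ is orthogonal to $r$, and $z^2\geq2\alpha\beta$. For each generator $u$, the Cauchy--Schwarz inequality on $z^\perp$ gives
\[(r\cdot u)^2\leq b\,(u\cdot z)^2/z^2\leq c\max(\alpha,\beta),\]
where $c$ depends only on $\Pi$ and $b$. Hence $\max_u|r\cdot u|\leq c$.
\end{proof}

\section{Finiteness of polarizations via heights}

In this section we prove Theorem \ref{thm:finite}. We fix $(X,\Delta)$ and $d$ as in its statement, with $n\geq1$. We also fix $N>0$ and $w\in\KK^*$ with $\divi(w)=N(K_X+\Delta)$. Throughout, $L$ is an ample and globally generated Cartier divisor with $L^n\leq d$, and \emph{bounded} means bounded independently of $L$.

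\subsection{Coordinates}
For $e\gg0$, depending on $L$, and $j=0,1$, put
\[W_j=T^eH^0\bigl(K_X+q(n+1+j)L\bigr)\subseteq H^0\bigl(K_X+(n+1+j)L\bigr).\]
Choose a $k$-basis of $W_j$, with first element $y_j$. The \emph{coordinates} attached to these choices are the tuple $x=(x_1,\dots,x_r)$ consisting of the basis of $W_0$ divided by $y_0$, the basis of $W_1$ divided by $y_1$, and
\[u=w\,(y_0^{n+2}/y_1^{n+1})^N.\]

\begin{lemma}\label{lem:coordinates}
The coordinates generate $\KK$ over $k$. Their number is bounded, and any $n+1$ of them satisfy a non-trivial relation over $k$ of bounded degree. The $\Aut(X,\Delta)$-orbit of $\cO_X(L)$ is determined by $\dim W_0$, $\dim W_1$ and the ideal $I\subset k[Z_1,\dots,Z_r]$ of relations among the coordinates.
\end{lemma}
\begin{proof}
Let $\pi$ be the finite morphism given by $|L|$. Since $X$ is $F$-pure, $T^e\colon F^e_*\cO(K_X)\to\cO(K_X)$ is surjective. The sheaf $\pi_*F^e_*\cO(K_X+q(n+1+j)L)$ is $0$-regular for $e\gg0$, so $W_j$ generates $\pi_*\cO(K_X+(n+1+j)L)$. Hence $W_0$ spans $\KK$ over $k(\pi(X))$, and $W_j/y_j$ generates $\cO_X(D_j)$, where
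\[D_j=\divi(y_j)+K_X+(n+1+j)L\geq0.\]
Next,
\begin{equation}\label{eq:colon}
H^0(L)=\{z\in\KK\mid zW_0\subseteq W_1\}.
\end{equation}
One inclusion follows from $zT^e(y)=T^e(z^qy)$, and the other from generation and normality. In particular, $k(x)$ contains $(y_0/y_1)H^0(L)$. So it contains $k(\pi(X))$ and equals $\KK$. A direct computation gives
\begin{equation}\label{eq:recover}
L\sim D_1-D_0,\qquad \divi(u)=N\bigl(\Delta+(n+2)D_0-(n+1)D_1\bigr).
\end{equation}

As $K_X\cdot L^{n-1}\leq0$, we have $D_j\cdot L^{n-1}\leq(n+2)L^n$, and Lemma \ref{lem:h0} bounds $r$. All coordinates are sections of $D=D_0+N(n+1)D_1$. By the same lemma $h^0(\delta D)=O(\delta^n)$, uniformly in $L$. There are $\binom{\delta+n+1}{n+1}$ monomials of degree at most $\delta$ in $n+1$ coordinates, so they are linearly dependent for some bounded $\delta$.

Finally, suppose that $L$ and $L'$ give the same dimensions and the same ideal. Then $x_i\mapsto x_i'$ defines a $k$-automorphism of $\KK$. By \eqref{eq:colon}, it carries $H^0(L)$ to $H^0(L')$ up to a factor in $\KK^*$. Since $X$ is the normalization of $\pi(X)$ in $\KK$, and likewise for $L'$, it comes from an automorphism of $X$. This automorphism carries $D_j$ to $D_j'$ and $u$ to $u'$. By \eqref{eq:recover}, it preserves $\Delta$ and carries $\cO_X(L)$ to $\cO_X(L')$.
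\end{proof}

\subsection{Sections on a model}
In this subsection and the next, $k$ has transcendence degree $s\geq1$ over $\FF_p$. Let $B$ be a normal projective $\FF_p$-scheme with function field $k$, and let $H$ be an effective very ample divisor on $B$. There are a regular open subset $U\subseteq B$ with complement of codimension at least two, and a flat projective morphism $f\colon\cX\to U$ with $\cX$ normal and generic fibre $X$. We also write $H$ for $f^*H$.

After multiplying $w$ by an element of $k^*$, we can fix an integer $c\geq0$ such that
\[\Theta=\tfrac1N\divi_\cX(w)-K_\cX+cH\]
is effective. Note that $\Theta|_X=\Delta$. For $\QQ$-divisors on $\cX$, write $\cD\preceq\cD'$ if $\cD'-\cD$ is $\QQ$-linearly equivalent to an effective $\QQ$-divisor. Thus $K_\cX\preceq cH$. An \emph{extension} of $L$ is a Weil divisor $\cL$ on $\cX$ with $\cL|_X=L$.

\begin{proposition}\label{prop:sections}
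There is an integer $c_1>0$, independent of $L$, with the following property. Let $\cL\succeq0$ be an extension of $L$ and put $\cA=\cL+c_1H$. Then for $e\gg0$, the space $W_j$ has a basis contained in $H^0(\cX,K_\cX+(n+1+j)\cA)$.
\end{proposition}
\begin{proof}
Say that a Weil divisor $\cG$ on $\cX$ \emph{spans over} a subfield of $k$ if $H^0(\cX,\cG)$ spans $H^0(X,\cG|_X)$ over that subfield. The space $H^0(B,H)$ generates the field $k$, so it contains a $p$-basis of $k$. Taking monomials in this $p$-basis, we find:
\begin{enumerate}
\item[(i)] If $\cG$ spans over $k$, then $\cG+qsH$ spans over $k^q$.
\end{enumerate}
Let $\tau$ be the infimum of the rational $t\geq0$ such that $H^0(\cX,m\cL+mtH)$ generates $\cO_X(mL)$ for some $m>0$ with $mt$ integral. It is finite because $L$ is globally generated. For rational $t>\tau$ and such an $m$, the module $\bigoplus_{i\geq0}H^0(X,\cG|_X+iL)$ is finite over the graded $k$-algebra generated by $H^0(\cX,m\cL+mtH)$. Clearing the vertical poles of finitely many generators, we find:
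\begin{enumerate}
\item[(ii)] There is $c'=c'(\cG,\cL,t)$ such that $\cG+i\cL+bH$ spans over $k$ for all integers $i\geq0$ and $b\geq it+c'$.
\end{enumerate}

We now bound $\tau$. Fix a rational number $0<\varepsilon<\min(1,\sigma/d)$, with $\sigma$ as in Lemma \ref{lem:threshold}. Choose an effective $\cD\sim_\QQ\cL$. Then $(X,\Delta+\varepsilon\cD|_X)$ is sharply $F$-pure. Put
\[\cM_e=q(n+1)\cL-\lceil(q-1)(K_\cX+\Theta+\varepsilon\cD)\rceil.\]
We have $K_\cX+\Theta+\varepsilon\cD\sim_\QQ cH+\varepsilon\cL$. Dividing $q-1$ with remainder by a sufficiently divisible integer, we obtain
\[\cM_e\sim\cG_e+i_e\cL-b_eH,\qquad i_e=q(n+1-\varepsilon)+O(1),\qquad b_e=qc+O(1).\]
Here $\cG_e$ ranges over a finite set. This set and the error bounds may depend on $\cD$ but not on $e$.

Let $t>\tau$ be rational and put $a=\lceil(n+1-\varepsilon)t\rceil+c+s+1$. By (ii) and (i), the divisor $\cM_e+qaH$ spans over $k^q$ for $e\gg0$. Therefore $T^eH^0(\cX,\cM_e+qaH)$ spans $T^eH^0(X,\cM_e|_X)$ over $k$. The first space lies in $H^0(\cX,(n+1)\cL+aH)$ by \eqref{eq:trace}. The second generates $\cO_X((n+1)L)$ for sufficiently divisible $e$, by Lemma \ref{lem:free}. Hence
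\[(n+1)\tau\leq a\leq(n+1-\varepsilon)t+c+s+2.\]
Letting $t$ tend to $\tau$ gives $\tau\leq(c+s+2)/\varepsilon$.

Now fix an integer $t>(c+s+2)/\varepsilon$ and put $c_1=t+s+1$. By (ii) and (i), the divisor $K_\cX+q(n+1+j)\cA$ spans over $k^q$ for $e\gg0$. Apply $T^e$ and \eqref{eq:trace}.
\end{proof}

\subsection{Heights of the equations}
For a divisor $M$ on $B$, put $\deg M=M\cdot H^{s-1}$. Fix an extension $\cL_0$ of $L$, and consider the Weil divisors $M$ on $B$ with $\cL_0+f^*M\succeq0$. They exist because $h^0(L)>0$.

Their degrees are bounded below, for this fixed $\cL_0$. Indeed, the torsion-free sheaf $f_*\cO(K_\cX+(n+1)(\cL_0+c_1H))$ embeds in a sum of copies of some $\cO_U(bH)$. By Proposition \ref{prop:sections}, its twist by $(n+1)M$ has a non-zero section. So $\deg(bH+(n+1)M)\geq0$.

We may therefore choose an extension $\cL\succeq0$ that is \emph{minimal}, in the sense that $\cL+f^*M\succeq0$ implies $\deg M\geq0$ for Weil divisors $M$. We form the coordinates with the bases given by Proposition \ref{prop:sections} for this $\cL$. For $z\in\KK$ with polar divisor $(z)_\infty$ on $\cX$, define the \emph{size}
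\[\|z\|=\inf\{\lambda\in\QQ_{>0}\mid(z)_\infty\preceq\lambda(\cL+H)\}.\]
The size of a sum, product or quotient is at most the sum of the sizes. Every fixed element of $k$ has bounded size, since $H\preceq\cL+H$.

\begin{lemma}\label{lem:size}
\begin{enumerate}
\item The coordinates have bounded size.
\item For every $\lambda>0$, the elements $a\in k$ with $\|a\|<\lambda$ lie in a finite set independent of $L$.
\item Let $\xi_1,\dots,\xi_{n+s}$ be a $p$-basis of $\KK$, and write $z=\sum_\beta\gamma_\beta(z)^q\xi^\beta$ with $0\leq\beta_i<q$. Then $\|\gamma_\beta(z)\|\leq c+\|z\|+(q+1)\sum\|\xi_i\|$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The divisor $\cD_j=\divi(y_j)+K_\cX+(n+1+j)\cA$ is effective and satisfies $\cD_j\preceq cH+(n+2)\cA$. It bounds the poles of the coordinates coming from $W_j$. For the last coordinate, use
\[\divi_\cX(u)=N\bigl(\Theta-cH+(n+2)\cD_0-(n+1)\cD_1\bigr).\]

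(2) The group $\Cl(B)$ is generated by finitely many prime divisors \cite{Kah}. Let $c_2$ be the sum of their degrees. Any $\QQ$-divisor $M$ on $B$ is $\QQ$-linearly equivalent to a combination of them. Rounding up the coefficients and using minimality, we see that $\cL+f^*M\succeq0$ implies $\deg M\geq-c_2$.

We may assume that $\lambda$ is rational. Let $E$ be the polar divisor of $a$ on $B$. By flatness $(a)_\infty=f^*E$, so we can take $M=H-E/\lambda$. Thus $\deg E\leq\lambda(\deg H+c_2)$. As $B$ is projective over a finite field, only finitely many rational functions satisfy such a bound.

(3) Put $\eta=\bigwedge_id\xi_i/\xi_i$. Then $C^e(z\xi^{-\beta}\eta)=\gamma_\beta(z)\eta$. The poles of both $\eta$ and $z\xi^{-\beta}\eta$ are bounded by
\[\cG=(z\xi^{-\beta})_\infty+\sum\nolimits_i\bigl((\xi_i)_\infty+(\xi_i^{-1})_\infty\bigr).\]
By \eqref{eq:trace}, so are those of $\gamma_\beta(z)\eta$. Therefore $(\gamma_\beta(z))_\infty\leq\divi(\eta)+\cG\preceq cH+\cG$.
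\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
We show that only finitely many ideals $I$ occur in Lemma \ref{lem:coordinates}. There are finitely many choices for $r$ and for the positions of $n$ algebraically independent coordinates. Say these are $x_1,\dots,x_n$. For $i>n$, let $g_i$ be the irreducible relation over $k$ among $x_1,\dots,x_n,x_i$, scaled so that one coefficient is $1$. Its degree is at most a bounded number $\delta$, so $[\KK:k(x_1,\dots,x_n)]\leq\delta^r$.

The ideal $I$ is a minimal prime of $(g_{n+1},\dots,g_r)$, as one sees after inverting the non-zero elements of $k[Z_1,\dots,Z_n]$. It thus suffices to show that the coefficients of the $g_i$ lie in a finite set independent of $L$. This is clear if $k$ is finite. Otherwise, by Lemma \ref{lem:size}(2), we have to bound their sizes.

Write $g_i=\sum a_\alpha Z^\alpha$ with $a_{\alpha_0}=1$, and let $x^\alpha$ denote the monomials in $x_1,\dots,x_n,x_i$ of degree at most $\deg g_i$. By Lemma \ref{lem:relations}, we can fix $q$, now independent of $L$, such that the $x^\alpha$ with $\alpha\neq\alpha_0$ are linearly independent over $k\KK^q$. Fix a basis $b_1,\dots,b_m\in k$ of $k\KK^q$ over $\KK^q$, and write $a_\alpha=\sum_\nu\lambda_{\alpha\nu}^qb_\nu$ with $\lambda_{\alpha\nu}\in\KK$.

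Choose a $p$-basis of $\KK$ from among the coordinates and a fixed finite set of generators of $k$. Applying the maps $\gamma_\beta$ to $g_i(x)=0$ gives the linear system
\[\gamma_\beta(x^{\alpha_0})+\sum_{\alpha\neq\alpha_0}\sum_\nu\lambda_{\alpha\nu}\,\gamma_\beta(b_\nu x^\alpha)=0\qquad\text{for all }\beta.\]
It determines the $\lambda_{\alpha\nu}$, since the elements $b_\nu x^\alpha$ with $\alpha\ne\alpha_0$ are linearly independent over $\KK^q$. The number of unknowns is bounded, and the entries have bounded size by Lemma \ref{lem:size}(1) and (3). By Cramer's rule the $\lambda_{\alpha\nu}$ have bounded size, and so do the $a_\alpha$.
\end{proof}

\section{The cone conjecture via finiteness of polarizations}

From now on $k$ is any field of characteristic $p$.

\begin{definition}
A set $\mathcal B\subseteq\Num(X)$ of ample classes is \emph{bounded} if there are $d,m>0$ such that $L^n\leq d$ and $mL$ is globally generated for every line bundle $L$ with class in $\mathcal B$. The ample cone of $X$ is \emph{boundedly generated} if there is a bounded set $\mathcal B$ such that every ample class in $N^1(X)$ is a non-negative combination of nef classes $v_i\in\Num(X)$ with $\sum v_i\in\mathcal B$.
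\end{definition}

Finite sets of ample classes are bounded by Fujita vanishing, and hence so are their $\Aut(X)$-orbits. Thus the cone property implies that the ample cone is boundedly generated. Multiplying a bounded set by a positive integer gives a bounded set.

Let $\rho\colon Y\to X$ be finite and surjective of degree $b$, with $Y$ integral or $\rho$ flat. There is a norm $\Nm\colon\Pic(Y)\to\Pic(X)$ with $\Nm\circ\rho^*=b$ \cite[6.5, 6.6]{EGA}. It preserves ample bundles, globally generated bundles and effective Cartier divisors. Hence it also preserves nefness and numerical equivalence. In particular, $\mathcal B$ is bounded if $\rho^*\mathcal B$ is. These remarks apply to finite covers of $X_{\bar k}$ as well, through models over finite extensions of $k$.

\begin{proposition}\label{prop:criterion}
Let $(X,\Delta)$ be a Calabi--Yau pair.
\begin{enumerate}
\item If the pair is $F$-regular, every bounded set meets only finitely many $\Aut(X,\Delta)$-orbits.
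\item If the conclusion of (1) holds and the ample cone is boundedly generated, then $\Aut(X,\Delta)$ has a rational polyhedral fundamental domain on $\Nef^+(X)$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Choose a finitely generated subfield over which the pair and a set of line bundles generating $\Num(X)$ are defined. Apply Theorem \ref{thm:finite} to the bundles $mL$ over this field.

(2) Let $h_1,\dots,h_l$ represent the orbits meeting $\mathcal B$. Only finitely many $v\in\Num(X)$ have the property that $v$ and some $h_j-v$ are both nef. The translates of the cone they span cover the ample cone. Apply Proposition \ref{prop:looijenga}.
\end{proof}

\subsection{Surfaces}

\begin{lemma}\label{lem:effective}
Let $S$ be a smooth projective surface over $\bar k$ such that $-K_S$ is $\QQ$-linearly equivalent to an effective $\QQ$-divisor. Then every nef divisor $L$ is numerically equivalent to an effective $\QQ$-divisor.
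\end{lemma}
\begin{proof}
Assume $L\not\equiv0$. Riemann--Roch gives the claim unless $L^2=K_S\cdot L=0$ and $\chi(\cO_S)\leq0$. Then $S$ is abelian, (quasi-)bielliptic, or birationally ruled over a curve of genus $g\geq1$. The claim is standard for abelian surfaces, and the nef cone of a (quasi-)bielliptic surface is spanned by two fibre classes.

In the ruled case, we successively contract the $(-1)$-curves orthogonal to $L$. Let $a$ be the degree of $L$ on a fibre. If $a=0$, then $L$ is proportional to a fibre. Suppose that $a>0$. Contract $S$ to a $\PP^1$-bundle and write $L=L_0-\sum m_iE_i$, where $L_0$ is a pullback and the $E_i$ are the total exceptional divisors. Then $0\leq m_i\leq a$, and
\[0=aK_S\cdot L+L^2=a^2(2g-2)+\sum m_i(a-m_i).\]
A reducible fibre contains at least two $(-1)$-curves, counted with multiplicity. One of them satisfies $0<L\cdot E\leq a/2$, and contracting it first contradicts the formula. So $S$ is a $\PP^1$-bundle. Then $L^\perp=\RR L$, and $-K_S$ is numerically a positive multiple of $L$.
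\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cases}(a)]
Let $S_0$ be the normalization of $(X_{\bar k})_{\mathrm{red}}$ and $S\to S_0$ its minimal resolution. By \cite[Theorem 1.1]{Tan}, applied to the regular locus of $X$, the pullback of $K_X$ is linearly equivalent to $K_{S_0}$ plus an effective divisor. Hence $K_S+\Delta_S\sim_\QQ0$ for some $\Delta_S\geq0$.

\emph{The two cones agree.} The klt surface $X$ is $\QQ$-factorial \cite{Tan2}. So Lemma \ref{lem:effective} and pushforward give $\Nef^+(X)\subseteq\Nef^e(X)$. Conversely, the nef classes in the cone spanned by finitely many curves $C_i$ are cut out by the conditions $x\cdot C_i\geq0$. They form a rational polyhedral cone, so $\Nef^e(X)\subseteq\Nef^+(X)$.

\emph{Ample classes of bounded square form a bounded set.} Let $L$ be an ample line bundle on $S_0$, pulled back to $S$. The $K_S$-negative extremal rays are spanned by curves with $-K_S\cdot C\leq3$, and these are not contracted in $S_0$. Thus $K_S+3L$ is nef, and $0\leq-K_S\cdot L\leq3L^2$. For bounded $L^2$, there are therefore only finitely many possibilities for
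\[\chi(S_0,tL)=\chi(\cO_{S_0})+\tfrac12(t^2L^2-tK_S\cdot L).\]
In any characteristic, normal polarized surfaces with a given Hilbert polynomial form a bounded family \cite[Theorem 2.1.2]{Kol}. So a fixed multiple of $L$ is very ample on $S_0$, and we take norms.

\emph{The ample cone is boundedly generated.} By adjunction, curves on $S$ outside the support of $\Delta_S$ have square at least $-2$. So all curves satisfy $C^2\geq-b$ for some $b$. View $\Lambda=\Num(X)$ as a hyperbolic sublattice of $\Num(S)$. Its orthogonal complement is negative definite, so the class of a curve projects to an element $r\in\Lambda^\vee$ with $r^2\geq-b$.

An ample class of $X$ lies in a translate $\gamma\Pi_j$ of one of the cones of Lemma \ref{lem:walls}. No curve changes sign on $\gamma\Pi_j$, so this cone consists of nef classes. Fix integral generators of each $\Pi_j$. The sum of their images under $\gamma$ is ample, and its square depends only on $j$. The claim follows from the previous step.

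\emph{Conclusion.} If $(X,\Delta)$ is $F$-regular, Proposition \ref{prop:criterion} finishes the proof. In general we pass to the terminal model, as in \cite{Tot}. This is a crepant birational morphism $(X',\Delta')\to(X,\Delta)$, where $X'$ is regular and $\Delta'\geq0$ has multiplicity less than $1$ everywhere. The pair $(X',\Delta')$ is $F$-regular, so it has a rational polyhedral fundamental domain $\Pi$.

Let $v_i$ be non-zero generators of the monoid $\Pi\cap\Num(X')$. If $h=\sum a_iv_i$ has non-negative integer coefficients and $h^2>0$, then $h\cdot v_i\geq1$, so $\sum a_i\leq h^2$. Hence big and nef classes of bounded square on $X'$ form finitely many orbits. An automorphism of $(X',\Delta')$ relating the pullbacks of two ample classes of $X$ permutes the exceptional curves, and so descends to $(X,\Delta)$. Thus Proposition \ref{prop:criterion}(2) applies to $X$.
\end{proof}

\subsection{Finite covers}

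\begin{proof}[Proof of Theorem \ref{thm:cases}(b)]
Choose a model $Y'$ of the cover over a finite extension of $k$, with $\Num(Y')=\Num(Y)$. Let $b$ be the degree of $\rho\colon Y'\to X$. Both $\rho^*$ and $\Nm$ respect $\Nef^+$ and $\Nef^e$; to take the norm of a given divisor on $Y$, we enlarge the finite extension. So $\Nef^e(Y)=\Nef^+(Y)$ implies $\Nef^e(X)=\Nef^+(X)$.

The endomorphism $P=\rho^*\circ\Nm$ of $\Num(Y)$ preserves the nef cone and satisfies $P^2=bP$. Its kernel contains no non-zero nef class $v$, because $\Nm(v)\cdot h^{n-1}=v\cdot(\rho^*h)^{n-1}>0$ for $h$ ample on $X$.

Let $v_1,\dots,v_l$ be integral generators of a fundamental domain for $Y$, and let $x\in N^1(X)$ be ample. Write $\rho^*x=\sum_{i\in J}a_i\gamma v_i$ with $\gamma\in\Aut(Y)$, $J\subseteq\{1,\dots,l\}$ and $a_i>0$. Lemma \ref{lem:projection} applies to $\gamma^{-1}P\gamma$ and $(v_i)_{i\in J}$. Hence the classes $\gamma^{-1}P\gamma v_i$, $i\in J$, lie in a finite set independent of $x$.

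The classes $w_i=\Nm(\gamma v_i)$ are nef and integral, and $bx=\sum_{i\in J}a_iw_i$. So $h=\sum_{i\in J}w_i$ is ample. Its pullback
\[\rho^*h=\gamma\sum\nolimits_{i\in J}\gamma^{-1}P\gamma v_i\]
lies in one of finitely many $\Aut(Y)$-orbits. Therefore $h$ ranges over a bounded set, and the ample cone of $X$ is boundedly generated. Apply Proposition \ref{prop:criterion}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:products}]
Each factor has the cone property, by \cite{PS} and Theorem \ref{thm:cases}(a). Since $\Alb(S_i)=0$, the nef and effective cones of the product are the products of those of the factors. So the product has the cone property, and Theorem \ref{thm:cases}(b) applies.
\end{proof}

\subsection{The Albanese morphism}
Structure theorems of the following kind have been obtained by positivity methods under various hypotheses; see \cite{PZ,Eji,EP,CWZ} and, most recently, \cite{FZ}. We claim no priority for the statement, and derive the version we need from Theorem \ref{thm:finite}.

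\begin{proposition}\label{prop:albanese}
Let $k=\bar k$. Suppose that $(X,\Delta)$ is an $F$-regular Calabi--Yau pair, or that $X$ is smooth, $\Delta=0$ and $K_X\equiv0$. Then an abelian variety $A$ acts on $X$ in such a way that the induced homomorphism $A\to\Alb(X)$ is an isogeny. In the second case $K_X$ is torsion.
\end{proposition}
\begin{proof}
Let $Q=\Pic^0(X)_{\mathrm{red}}$ be the dual of $\Alb(X)$, and let $L$ be ample. The automorphisms of $(X,\Delta)$ fixing the numerical class of $L$ form an algebraic group $G$, which we take to be reduced. The map $\theta(g)=g^*L-L$ restricts to a homomorphism $G^0\to Q$. Every $G$-orbit in $L+\Pic^\tau(X)$ is a finite union of cosets of $\theta(G^0)$. We claim that $\theta(G^0)=Q$.

In the first case, replace $L$ by a multiple such that all members of $L+Q$ are globally generated. Descend the data, including a Poincar\'e bundle, to a finitely generated field $k_0$. The pair remains strongly $F$-regular over the separable extension $k_1=k_0(Q)$. The multiples of the generic point show that $Q(k_1)$ is Zariski dense in $Q_{k_1}$. By Theorem \ref{thm:finite}, the set $L+Q(k_1)$ meets only finitely many orbits. This proves the claim.

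In the second case, spread $(X,L)$ out to a smooth projective family over an integral $\FF_p$-scheme of finite type. The closed fibres have torsion canonical class, since they are defined over finite fields. So the claim holds for them. The dimension of $Q$ is constant in the family, and the dimension of the image of $\theta$ is a constructible function on the base. Hence the claim holds for $X$.

Next, $G$ does not contain $\mathbb G_m$. Otherwise $X$ has an equivariant normal birational model $X'\to X$, fibred over a rational quotient with generic fibre $\PP^1$. The crepant boundary on $X'$ has degree $2$ on this fibre. Being invariant, it is supported at $0$ and $\infty$ there. This is impossible, because strongly $F$-regular pairs are klt \cite{HW}.

By Rosenlicht's decomposition, $G^0$ is generated by a connected affine subgroup and an anti-affine subgroup $A$. In characteristic $p$ the latter is semi-abelian \cite{Bri}, so here it is an abelian variety. As $\theta$ kills the affine subgroup, $\theta(A)=Q$. Thus $\dim A\geq\dim\Alb(X)$.

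Let $A_1\subseteq A$ be an abelian subvariety acting trivially on $\Alb(X)$. All members of $Q$ are trivial on its orbits. The pullback of $L$ under an orbit map $A_1\to X$ is therefore translation invariant. It is also ample, since a faithful action of an abelian variety has finite stabilizers. So $A_1=0$, and $A\to\Alb(X)$ is an isogeny.

In the second case, a multiple of $K_X$ is the pullback of some $M\in\Pic^0(\Alb(X))$. The canonical bundle is $A$-linearized, so its pullback under an orbit map is trivial. Hence $M$ is killed by the dual isogeny, and is torsion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cases}(c)]
Let $a\colon X\to\Alb(X)$ be the Albanese morphism. It is surjective by Proposition \ref{prop:albanese}. Let $X_\eta$ be its generic fibre and $X_0$ its scheme-theoretic fibre over $0$. The action of $A$ gives a finite flat morphism
\[\rho\colon A\times X_0\cong A\times_{\Alb(X)}X\to X.\]

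Let $L\in\Pic(X)$, and let $\mu\colon A\times X\to X$ be the action. Then $\mu^*L-\mathrm{pr}_X^*L$ is a family of members of $\Pic^0(X)_{\mathrm{red}}$, so it is pulled back from $A\times\Alb(X)$. Restricting to $A\times X_0$, we obtain
\[\rho^*L=L_A\boxtimes L|_{X_0}\]
for some $L_A\in\Pic(A)$. Over the field $k(A)$, the pairs $(X_0,L|_{X_0})$ and $(X_\eta,L_\eta)$ become isomorphic, where $L_\eta=L|_{X_\eta}$. Hence $L$ is nef if and only if $L_A$ and $L_\eta$ are. So $L\mapsto(L_A,L_\eta)$ induces an injection
\begin{equation}\label{eq:split}
N^1(X)\to N^1(A)\oplus N^1(X_\eta).
\end{equation}
Pullbacks from $\Alb(X)$ fill the first summand, and $\QQ$-factoriality gives surjectivity onto the second. Thus \eqref{eq:split} is an isomorphism defined over $\QQ$, and it identifies $\Nef(X)$ with $\Nef(A)\times\Nef(X_\eta)$.

It also identifies $\Eff(X)$ with $\Eff(A)\times\Eff(X_\eta)$. Indeed, if $L$ is effective, then so are $L_A$ and $L_\eta$. Conversely, given effective line bundles on $A$ and $X_\eta$, a common multiple of them is of the form $(L_A,L_\eta)$. Then $\rho^*L$ is represented by an effective Cartier divisor, and we take its norm.

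Now $A$ has the cone property by \cite{PS}, and $X_\eta$ has it by assumption. Hence $\Nef^e(X)=\Nef^+(X)$. If $L_A$ and $L_\eta$ range over bounded sets, then so does $\rho^*L$, and therefore so does $L$. After clearing the denominators in \eqref{eq:split}, we conclude that the ample cone of $X$ is boundedly generated. Apply Proposition \ref{prop:criterion}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:albanese}, $K_X$ and $K_Y$ are torsion. The generic Albanese fibre $Y_\eta$ is regular, has torsion canonical class, and has dimension at most two. It has the cone property, by Theorem \ref{thm:cases}(a) in dimension two and trivially in lower dimension. Then $Y$ has the cone property by Theorem \ref{thm:cases}(c), and $X$ has it by Theorem \ref{thm:cases}(b).

Finally, let $L$ be the pullback to $Y$ of a movable divisor on $X$. Then $L_A$ is effective, hence nef. The bundle $L_\eta$ has finite base locus, so it is nef as well. Thus $L$ is nef, and the movable and nef cones of $X$ coincide.
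\end{proof}

\end{document}
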